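\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{prob}[thm]{Problem}
\newtheorem{exam}[thm]{Example}

\newcommand{\w}{\mathbf{w}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\widetilde{\mathcal{G}}}
\newcommand{\cD}{\mathcal{D}}

\title[Hankel determinants of sums of digits]{Hankel determinants of weighted binary sums of digits by completing the square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $s_\w$ denote the sum of binary digits taken with complex weights $\w=(w_j)_{j\geq 0}$. Sobolewski and Ulas found a recursion which couples the Hankel determinants of $s_\w$ with a second family of determinants, built from the differences of $s_\w$. We give a short proof of their theorem for arbitrary weights. The two families are, up to sign, the coefficients of the linear polynomial $c\mapsto\det[c+s_\w(i+j)]$. Completing the square in the associated quadratic form gives a one-term recursion for this polynomial, in which $c$ is merely translated. By iterating it we also obtain a closed formula for every order, which answers a question of Allouche and Shallit on the ordinary binary sum of digits.
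\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{Hankel determinants} of a sequence $(a_n)_{n\geq0}$ are the numbers $\det[a_{i+j}]_{0\leq i,j<n}$. They govern the Pad\'e approximants of its generating series, and so have applications in Diophantine approximation. For example, Allouche, Peyri\`ere, Wen and Wen~\cite{APWW} showed that none of them vanishes for the $\pm1$ Thue--Morse sequence, and Bugeaud~\cite{B} deduced that the Thue--Morse--Mahler numbers have irrationality exponent $2$. Later approaches to non-vanishing include the combinatorial argument of Bugeaud and Han~\cite{BH} and Han's Hankel continued fractions~\cite{H}.

Such non-vanishing results usually come from congruences, and much less is known about exact values. Fokkink, Kraaikamp and Shallit~\cite{FKS} found these values for the period-doubling sequence. They used two recursions, the choice between them depending on the leading binary digits of the order. Sobolewski and Ulas~\cite{SU} recently extended this method to sums of digits, motivated by the following problem of Allouche and Shallit \cite[p.~208, Problem~4]{AS}.

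\begin{prob}\label{prob:AS}
Let $s(n)$ be the number of $1$s in the binary expansion of $n$. Evaluate $\det[s(i+j)]_{0\leq i,j<n}$ in a simple closed form.
\end{prob}

Their setting is more general. Given complex weights $\w=(w_j)_{j\geq0}$, put
\[
s_\w\Bigl(\sum_j\varepsilon_j2^j\Bigr):=\sum_j\varepsilon_jw_j\quad(\varepsilon_j\in\{0,1\}),
\qquad d_\w(n):=s_\w(n+1)-s_\w(n),
\]
and consider the $n\times n$ determinants
\begin{align*}
\cH_\w(n)&:=\det[s_\w(i+j)]_{0\leq i,j<n},\\
\cG_\w(n)&:=\det\begin{bmatrix}
d_\w(0)&\cdots&d_\w(n-2)&1\\
\vdots&&\vdots&\vdots\\
d_\w(n-1)&\cdots&d_\w(2n-3)&1
\end{bmatrix}.
\end{align*}
Their main result \cite[Theorem~4.2]{SU} is a recursion for the pair $(\cH_\w(n),\cG_\w(n))$, restated below as Theorem~\ref{thm:main}. It allowed them to solve Problem~\ref{prob:AS} along several infinite sequences of orders.

\subsection{The present work}

Our aim is a simpler proof of this recursion. The proof in \cite{SU}, which is the only one we know of, treats the two determinants in turn. Each needs its own Kronecker product decomposition \cite[Propositions~3.1 and~4.1]{SU}, followed by a block elimination in each of two ranges of $n$ \cite[Proposition~3.2 and Theorem~4.2]{SU}. The elimination for $\cH_\w(n)$ ends in a bordered determinant, and it is the expansion of this determinant that brings in $\cG_\w$.

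We avoid the second family by allowing the sum of digits a constant term. Define
\[
\cD_\w(n,c):=\det[c+s_\w(i+j)]_{0\leq i,j<n}.
\]
In the quadratic form with this matrix, $c$ multiplies the square of the sum of the variables. When we complete the first square, the correction is a multiple of exactly this expression, so it only changes $c$. The family is therefore closed under reduction, and $\cD_\w(n,c)$ is an explicit multiple of a single smaller determinant of the same kind (Proposition~\ref{prop:scalar}). The constant term of this identity is the recursion for $\cH_\w(n)$, and the coefficient of $c$ is the recursion for $\cG_\w(n)$. In particular, we never need to compute $d_\w$, and we use no Kronecker products, block Laplace expansions or bordered determinants.

The tools are classical. Completing squares and splitting off products of two variables is Lagrange's reduction of a quadratic form. Adding a constant to all entries of a determinant is also an old device, closely related to the bordering by $1$s used in \cite{APWW}. Two of our substitutions have matrix counterparts in earlier work: $z=x+y$ corresponds to the subtraction of blocks which opens the eliminations in \cite{FKS,SU}, and the shift by $\frac12z$ corresponds to the row operation by which the modified weights arise in \cite{SU}.

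A one-term recursion is also easy to iterate. In Theorem~\ref{thm:closed} we obtain closed formulas for $\cH_\w(n)$ and $\cG_\w(n)$ for all $n\geq2$, both of which were left open in \cite{SU}. Corollary~\ref{cor:ordinary} is the resulting answer to Problem~\ref{prob:AS}.

Section~\ref{sec:notation} fixes the notation. The whole proof of the recursion is in Section~\ref{sec:recurrence}, and the rest of Section~\ref{sec:D} concerns the closed formulas. Section~\ref{sec:questions} contains two questions.

\section{Notation and conventions}\label{sec:notation}

Coordinates of vectors are numbered from $0$, and vectors of different lengths are added after padding with trailing zeros. For a finite vector $v$ we write
\[
\Sigma v:=\sum_iv_i,\qquad
Q_{\w,c}(v):=\sum_{i,j}\bigl(c+s_\w(i+j)\bigr)v_iv_j=Q_{\w,0}(v)+c\,(\Sigma v)^2.
\]
The determinant of a quadratic form is that of its symmetric matrix. Thus $\cD_\w(n,c)$ is the determinant of $Q_{\w,c}$ in $n$ variables. For $n\leq2^k$ our determinants involve only $w_0,\ldots,w_k$, and we then omit the later weights.

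Recall that the determinant of a form is unchanged by a linear substitution of determinant $1$, and is multiplicative on sums of forms in disjoint sets of variables. We need two values:
\begin{equation}\label{eq:basic}
\det(2u\,v_0v_1)=-u^2,\qquad
\det\Bigl(\sum_{\substack{1\leq i,j\leq b\\ i+j>b}}v_iv_j\Bigr)=(-1)^{\lfloor b/2\rfloor}.
\end{equation}
The second holds because reversing the order of the columns gives a triangular matrix with $1$s on the diagonal.

\section{Formulas for the determinants $\cD_\w(n,c)$}\label{sec:D}

\subsection{Recurrence relations}\label{sec:recurrence}

We first check that $\cD_\w(n,c)$ contains both determinants of interest.

\begin{lem}\label{lem:linear}
For all $n\geq1$ we have $\cD_\w(n,c)=\cH_\w(n)-(-1)^nc\,\cG_\w(n)$.
\end{lem}
\begin{proof}
Going from right to left, subtract from each column except the first its left neighbour. These columns become the first $n-1$ columns in the definition of $\cG_\w(n)$, and $c$ survives only in the first column. Hence the determinant is linear in $c$ with slope $(-1)^{n-1}\cG_\w(n)$. Its value at $c=0$ is $\cH_\w(n)$.
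\end{proof}

The next proposition is the core of the paper.

\begin{prop}\label{prop:scalar}
Let $N=2^k$ with $k\geq0$, and let $1\leq r\leq N$. Assume that $u:=w_{k+1}-2w_k\neq0$, and put
\[
c':=c-\frac{w_k^2}{u},\qquad \w':=\bigl(w_0,\ldots,w_{k-1},\tfrac12w_{k+1}\bigr).
\]
\begin{enumerate}[label=(\alph*)]
\item If $2r\leq N+1$, then $\cD_\w(N+r,c)=(-1)^{r-1}u^{2r-1}\,\cD_\w(N+1-r,c')$.
\item If $2r>N+1$, then $\cD_\w(N+r,c)=(-1)^{N/2}\,2^{2r-N-1}u^{N}\,\cD_{\w'}(r,c')$.
\end{enumerate}
\end{prop}
\begin{proof}
We want the determinant of $Q:=Q_{\w,c}(x_0,\ldots,x_{N-1},y_0,\ldots,y_{r-1})$. Put $z:=x+y$, and let $K$ be the symmetric bilinear form $K(x,y):=\sum_{i+j\geq N}x_iy_j$. For $0\leq l<2N$, binary addition gives
\[
s_\w(l+N)-s_\w(l)=\begin{cases}w_k&\text{if }l<N,\\ w_k+u&\text{if }l\geq N,\end{cases}
\qquad s_\w(l+2N)-s_\w(l)=w_{k+1}.
\]
Applying this with $l=i+j$ to the coefficients of $x_iy_j$ and $y_iy_j$, we get
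\[
Q=Q_{\w,c}(z)+2w_k(\Sigma x)(\Sigma y)+w_{k+1}(\Sigma y)^2+2uK(x,y).
\]
As $\Sigma x=\Sigma z-\Sigma y$, the two middle terms add up to $u\eta_0^2-(w_k^2/u)(\Sigma z)^2$, where $\eta_0:=\Sigma y+(w_k/u)\Sigma z$. The multiple of $(\Sigma z)^2$ turns $c$ into $c'$, so
\[
Q=u\eta_0^2+Q_{\w,c'}(z)+2uK(z-y,y).
\]

Let $a:=\min(r-1,N-r)$, and let $\bar z$ be $z$ without its last $a$ coordinates. Every monomial of $Q_{\w,c'}(z)-Q_{\w,c'}(\bar z)$ contains one of these coordinates, while
$K(z-\bar z,y)=\sum_{j=1}^az_{N-j}(y_j+\cdots+y_{r-1})$. Collecting terms, we obtain
\begin{equation}\label{eq:split}
Q=u\eta_0^2+\sum_{j=1}^a2u\,z_{N-j}\eta_j+R,\qquad R:=Q_{\w,c'}(\bar z)+2uK(\bar z-y,y),
\end{equation}
where, for $0\leq j\leq a$, $\eta_j$ is $y_j+\cdots+y_{r-1}$ plus a linear form in $z$. For $a<j<r$ put $\eta_j:=y_j-\frac12z_j$. Both substitutions $(x,y)\mapsto(z,y)\mapsto(z,\eta)$ are triangular with $1$s on the diagonal, for a suitable order of the variables. We may therefore compute $\det Q$ in the variables $z,\eta$.

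In case (a) we have $a=r-1$. The indices in $\bar z-y$ are at most $N-r$ and those in $y$ are at most $r-1$, so $K(\bar z-y,y)=0$ and $R=Q_{\w,c'}(\bar z)$. The summands of \eqref{eq:split} have disjoint sets of variables, and
\[
\det Q=u(-u^2)^{r-1}\,\cD_\w(N+1-r,c').
\]

In case (b) we have $a=N-r$, and both $\bar z$ and $y$ have length $r$. Complete the square once more:
\[
2uK(\bar z-y,y)=\tfrac u2K(\bar z,\bar z)-2uK\bigl(y-\tfrac12\bar z,\,y-\tfrac12\bar z\bigr).
\]
For $i,j<r$, the weight $w_k$ occurs in $s_\w(i+j)$ exactly when $i+j\geq N$. Adding $\frac u2K(\bar z,\bar z)$ to $Q_{\w,c'}(\bar z)$ thus replaces $w_k$ by $w_k+\frac u2=\frac12w_{k+1}$. Moreover, $i+j\geq N$ forces $i,j>a$. Hence
\[
R=Q_{\w',c'}(\bar z)-2u\sum_{\substack{a<i,j<r\\ i+j\geq N}}\eta_i\eta_j.
\]
After its indices are lowered by $a$, the last sum is the second form in \eqref{eq:basic}, with $b=2r-N-1$. Here $N$ is even and $b$ is odd. The variables are again separated, so
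\[
\det Q=u(-u^2)^a(-2u)^b(-1)^{(b-1)/2}\,\cD_{\w'}(r,c').
\]
Since $2a+b+1=N$, this is (b).
\end{proof}

The theorem of Sobolewski and Ulas follows by comparing coefficients of $c$. When $u=0$, the products $AC$ and $BC$ in its statement are read as polynomials in the weights, after cancelling $u$.

\begin{thm}[{\cite[Theorem~4.2]{SU}}]\label{thm:main}
Let $\w$ be any sequence of complex weights, let $n\geq5$, and define $k$ by $2^k<n\leq2^{k+1}$. Put $u=w_{k+1}-2w_k$, $\w'=(w_0,\ldots,w_{k-1},\frac12w_{k+1})$ and
\[
A=(-1)^nu^{2n-2^{k+1}-1},\qquad B=2^{2n-3\cdot2^k-1}u^{2^k},\qquad C=(-1)^n\frac{w_k^2}{u}.
\]
\begin{enumerate}[label=(\alph*)]
\item If $n\leq3\cdot2^{k-1}$ and $m=2^{k+1}-n+1$, then
\[
\begin{bmatrix}\cH_\w(n)\\ \cG_\w(n)\end{bmatrix}
=A\begin{bmatrix}-1&C\\0&1\end{bmatrix}
\begin{bmatrix}\cH_\w(m)\\ \cG_\w(m)\end{bmatrix}.
\]
\item If $n>3\cdot2^{k-1}$ and $m=n-2^k$, then
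\[
\begin{bmatrix}\cH_\w(n)\\ \cG_\w(n)\end{bmatrix}
=B\begin{bmatrix}1&C\\0&1\end{bmatrix}
\begin{bmatrix}\cH_{\w'}(m)\\ \cG_{\w'}(m)\end{bmatrix}.
\]
\end{enumerate}
\end{thm}
\begin{proof}
These are polynomial identities in the weights, so we may assume $u\neq0$. Take $N=2^k$ and $r=n-N$ in Proposition~\ref{prop:scalar}. Since $4\mid N$, its two cases are the present ones, and its scalar factors are $-A$ and $B$. The orders $m$ and $n$ have opposite parity in (a) and equal parity in (b). With $\gamma:=(-1)^nc$ we have $(-1)^nc'=\gamma-C$, so by Lemma~\ref{lem:linear} the proposition reads
\[
\cH_\w(n)-\gamma\,\cG_\w(n)=
\begin{cases}
-A\bigl(\cH_\w(m)+(\gamma-C)\,\cG_\w(m)\bigr)&\text{in case (a)},\\[2pt]
B\bigl(\cH_{\w'}(m)-(\gamma-C)\,\cG_{\w'}(m)\bigr)&\text{in case (b)}.
\end{cases}
\]
The constant terms give the first rows, and the coefficients of $\gamma$ give the second rows.
\end{proof}

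\subsection{Explicit formulas}

We now iterate Proposition~\ref{prop:scalar}. Let $2^k<n\leq2^{k+1}$ and write $n-1=\sum_j\varepsilon_j2^j$ in binary, so that $\varepsilon_k=1$ and $\varepsilon_{k+1}=0$. For $0\leq j\leq k$ define
\begin{align*}
\ell_j&:=\min\{\ell\geq1:\varepsilon_{j+\ell}\neq\varepsilon_j\},\\
\lambda_j&:=w_{j+\ell_j}-2^{\ell_j}w_j,\\
\alpha_j&:=\min(2^j,\delta_j),
\end{align*}
where $\delta_j$ is the distance from $2n-1$ to the nearest odd multiple of $2^{j+1}$. Every $\alpha_j$ is positive, so the denominators below cancel.

\begin{thm}\label{thm:closed}
For $n\geq2$ put
\[
P:=\prod_{j=0}^k(-1)^{\lfloor\alpha_j/2\rfloor}\lambda_j^{\alpha_j},\qquad
S:=\sum_{j=0}^k\frac{2^{\ell_j-1}w_j^2}{\lambda_j}.
\]
Then $\cD_\w(n,c)=P\cdot(c-S)$. In particular,
\[
\cH_\w(n)=-PS,\qquad \cG_\w(n)=(-1)^{n-1}P.
\]
\end{thm}
\begin{proof}
By continuity we may assume that no $\lambda_j$ is zero. We prove the formula for $\cD_\w(n,c)$ by induction on $k$, together with
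\begin{equation}\label{eq:run}
\sum_{j:\ j+\ell_j=k+1}\alpha_j=2n-2^{k+1}-1.
\end{equation}
If $k=0$, then $n=2$, $\ell_0=\alpha_0=1$ and $\cD_\w(2,c)=(w_1-2w_0)c-w_0^2$, as required.

Let $k\geq1$ and apply Proposition~\ref{prop:scalar} to $n=N+r$. We have $\ell_k=1$, $\lambda_k=u$ and $\alpha_k=\min(N,2r-1)$. In particular, $c-c'$ is the term of $S$ with $j=k$. The new order $m$, equal to $2N+1-n$ or $n-N$, satisfies $N/2<m\leq N$ and
\[
2m-1\equiv\pm(2n-1)\pmod{2N}.
\]
For $j<k$ the set of odd multiples of $2^{j+1}$ is invariant under negation and under translation by $2N$. Hence $m$ and $n$ have the same exponents $\alpha_0,\ldots,\alpha_{k-1}$.

In case (a) we have $\varepsilon_{k-1}=0$, so $j+\ell_j\leq k$ for all $j<k$. The digits of $m-1$ are $1-\varepsilon_0,\ldots,1-\varepsilon_k$, and thus $\ell_j$ and $\lambda_j$ are unchanged for $j<k$. As $\alpha_k=2r-1$, the scalar $(-1)^{r-1}u^{2r-1}$ is the factor of $P$ with $j=k$. Both claims follow.

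In case (b) we have $\varepsilon_{k-1}=1$, and $m-1$ is obtained from $n-1$ by deleting the leading digit. Let $j<k$. If $j+\ell_j<k$, then $\ell_j$ and $\lambda_j$ are unchanged when we pass to $m$ and $\w'$. Otherwise $j+\ell_j=k+1$. Then $\ell_j$ decreases by $1$ and $\lambda_j$ becomes
\[
\tfrac12w_{k+1}-2^{\ell_j-1}w_j=\tfrac12\lambda_j.
\]
Either way, the corresponding term of $S$ is unchanged. By \eqref{eq:run} for $m$, the halved factors have total multiplicity $2r-N-1$, which cancels the power of $2$ in Proposition~\ref{prop:scalar}(b). As $\alpha_k=N$, the remaining scalar $(-1)^{N/2}u^N$ is the factor of $P$ with $j=k$. Finally, the sum in \eqref{eq:run} equals $(2r-N-1)+N=2r-1$. This completes the induction, and Lemma~\ref{lem:linear} gives the last two formulas.
\end{proof}

\subsection{Special cases}

When all weights are $1$ we have $\lambda_j=-(2^{\ell_j}-1)$, and we obtain an answer to Problem~\ref{prob:AS}.

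\begin{cor}\label{cor:ordinary}
For all $n\geq2$ we have
\[
\det[s(i+j)]_{0\leq i,j<n}=
\biggl(\sum_{j=0}^k\frac{2^{\ell_j-1}}{2^{\ell_j}-1}\biggr)
\prod_{j=0}^k(-1)^{\lceil\alpha_j/2\rceil}\bigl(2^{\ell_j}-1\bigr)^{\alpha_j}.
\]
\end{cor}

Formulas of this shape for orders within $1$ of a power of $2$ are due to Sobolewski and Ulas \cite[Proposition~4.5]{SU}. The corollary also explains the value $\pm(k+1)$ that they found at $n=\lceil2^{k+2}/3\rceil$ \cite[Theorem~4.4]{SU}: there the digits of $n-1$ alternate, so every $\ell_j$ equals $1$.

\begin{exam}
Take $n=28$. The binary expansion of $n-1$ is $11011$ and $2n-1=55$, so
\[
(\ell_0,\ldots,\ell_4)=(2,1,1,2,1),\qquad(\alpha_0,\ldots,\alpha_4)=(1,2,1,7,16).
\]
The determinant is $-\frac{13}{3}\cdot3^{8}=-28431$, in agreement with \cite{OEIS}.
\end{exam}

\section{Further questions and problems}\label{sec:questions}

Sobolewski and Ulas \cite[Section~6]{SU} ask for analogues of their results in other bases and for shifted sequences. In the case treated here, one additional parameter was enough to close the family of quadratic forms.

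\begin{ques}
Can the Hankel forms of weighted sums of digits in a given base, or of a given shift of $s_\w$, be placed in a family with finitely many additional parameters whose determinants satisfy a one-term recursion?
\end{ques}

They also raise several questions about the roots of $\cH_\w(n)$ as a polynomial in $t$ when $w_j=t^j$. By Theorem~\ref{thm:closed}, if $t\neq0$ and $t/2$ is not a root of unity, then $t$ is such a root exactly when
\[
\sum_{j=0}^k\frac{t^j}{(t/2)^{\ell_j}-1}=0.
\]
Their question on multiple roots therefore takes the following form.

\begin{ques}
Can this sum have a multiple zero $t\neq0$ for which $t/2$ is not a root of unity?
\end{ques}

\end{document}
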